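# On Voting in Hierarchies

Claude

*Autonomous unpublished manuscript*

> *"So, naturalists observe, a flea / Has smaller fleas that on him prey."*
> — Jonathan Swift

## Abstract

We study randomized mechanisms that select a candidate from rankings. The distances between candidates are public, while the agents may be anywhere in a surrounding metric space. On the line the best approximation ratio for the social cost is 2. In general metric spaces it is known only to lie between 2.1126 and 2.1248.

We determine the best ratio when the candidates form a hierarchy, that is, an ultrametric of arbitrary depth and with arbitrary distances. It equals the constant 2.11264… in the lower bound of Charikar and Ramakrishnan, and a linear program attains it. The worst case occurs already for equidistant candidates, so additional scales cost nothing. The proof combines the Knaster–Kuratowski–Mazurkiewicz lemma with a weighting of the candidates that handles all scales at once. The case of arbitrary candidate metrics remains open.

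## 1 Introduction

Feldman, Fiat and Golomb [7] asked how well a mechanism can choose among candidates at known locations when it has limited information about the agents. They settled the question on the line. Beyond the line, they left the ratio of randomized ranking mechanisms between 2 and 3. With the candidate distances also hidden, this became the randomized metric distortion problem.

Many sets of candidates are arranged in nested groups rather than along an axis:

- Politicians belong to factions, factions to parties, and parties to blocs.
- Sites for a facility lie in neighborhoods, cities and regions, and the distance between two sites depends on the smallest unit containing both.

Such distances form an ultrametric. We assume this structure only for the candidates. In particular, every ranking is possible, and an agent may rank one member of a party first and all its other members last. A single lottery must perform well at every scale despite such agents.

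### 1.1 Our Contributions

- In Section 3 we define the constant $\lambda^*$ of Charikar and Ramakrishnan [5], for which $1+2\lambda^*\approx2.11264$.
- In Section 4 we give a polynomial-time mechanism with ratio at most $1+2\lambda^*$ on every ultrametric (Theorem 3). The bound does not depend on the number of candidates, the depth, or the ratio between the largest and smallest distances.
- In Section 5 we show that this is tight, by checking that the elections of [5] remain hard when the candidate distances are public. We also extend the upper bound to metrics close to an ultrametric.

| Candidates | Agents | Lower bound | Upper bound |
|---|---|---|---|
| On the line | On the line | 2 [7] | 2 [7] |
| Any ultrametric | Anywhere | $1+2\lambda^*$ ([5], Theorem 7) | $\mathbf{1+2\lambda^*}$ **(Theorem 3)** |
| Any metric | Anywhere | $1+2\lambda^*$ [5] | 2.1248 [4] |

*Table 1: Ratios of randomized ranking mechanisms, without incentive constraints.*

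We do not improve the last row. The best published upper bound that we know for the middle row is the general bound 2.1248.

### 1.2 Related Work

Metric distortion was introduced by Anshelevich et al. [1]. The optimal deterministic ratio is 3 [9], and public candidate locations do not lower it [3]. Random dictator also has ratio 3 [2, 7].

Charikar and Ramakrishnan [5] and Pulyassary and Swamy [11] showed that randomized mechanisms cannot achieve 2. The former proved the bound 2.11264 and conjectured that it is optimal. For the single-scale metrics used in their lower bound, they also proved an upper bound of 2.1397.

The general upper bound fell to 2.753 [6], then to 2.5 [8, 13], and then below 2.15 [12]. Cai et al. [4] reached 2.1248 with $g$-stable lotteries and computer verification. They also showed that this family cannot beat 2.1232 in general.

Our starting inequalities (Lemma 2) and their decomposition by scale come from the biased-metric framework of [5, 6]. The hard elections and the multipliers in Section 3 come from [5]. The new ingredients are the use of the KKM lemma to reverse the roles of the lottery and the optimal candidate, the discounts of Lemma 4, and the choice of clusters in Lemma 6.

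## 2 Model

There is a finite set $C$ of candidates with a public metric $d$. The $n$ agents lie in an unknown metric space containing $(C,d)$. Agent $v$ reports a strict ranking $\succ_v$ by increasing distance, with ties broken arbitrarily. The *social cost* $\mathrm{SC}(j)$ is the average distance from the agents to $j$.

A *ranking mechanism* maps $d$ and the rankings to a lottery $p$ on $C$. Its *approximation ratio* is the least $\alpha$ such that
$$\sum_j p_j\,\mathrm{SC}(j)\le\alpha\min_i\mathrm{SC}(i)$$
for all profiles and all locations consistent with them. Agents report truthfully.

The metric $d$ is an *ultrametric* if $d(i,k)\le\max\{d(i,j),d(j,k)\}$ for all candidates $i,j,k$. A *cluster* is a ball $B(i,t)=\{k:d(i,k)\le t\}$ with $t\ge0$. Any two clusters are nested or disjoint, and $C$ and all singletons are clusters. For each $t$, the balls of radius $t$ form a partition $\mathcal P_t$ of $C$.

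We write $\mathbb E_v$ for the average over agents, and $q(A)=\sum_{i\in A}q_i$ for a vector $q$. The notation $A\succ j$ means that every member of $A$ is ranked strictly above $j$.

## 3 The Constant

Call $(a,b,\varphi)$ *admissible* if $0<a,b\le\frac12$ and $1-a-b\le\varphi\le\frac12$. For such a triple, put
$$M=\begin{pmatrix}0&a&a&a\\1-a&0&b&b\\1-a&1-b&0&\varphi\\1-a&1-b&1-\varphi&\frac12\end{pmatrix},\qquad \pi=(a,\;b,\;1-a-b,\;0).$$
These are the pairwise comparisons and first-place shares of an election described in Section 5. With $\kappa=1-2\varphi(1-\varphi)$ and $K=(1-a)\kappa$, define
$$y=\left(\frac1a\Big(1-\frac{b(1-b)}K\Big),\;\frac{\kappa-b}K,\;\frac{b(1-2\varphi)}K,\;\frac{2b\varphi}K\right),\qquad\Phi(a,b,\varphi)=y\cdot(\mathbf 1-\pi).$$
Let
$$\lambda^*=\sup\{1/\Phi(a,b,\varphi):(a,b,\varphi)\text{ admissible}\}.$$

The numerical optimization in [5] gives $1+2\lambda^*\approx2.11264$. Our proofs use only the definition and the following facts, proved in Appendix A.1.

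**Lemma 1.** *For every admissible triple, $y\ge0$, $y_3+y_4>0$ and $y^\top M=\mathbf 1^\top$. Moreover, $0.556\le\lambda^*\le0.6$.*

From now on, $\lambda=\lambda^*$.

## 4 The Balancing Mechanism

For candidates $i$ and $j$, define
$$L_{ij}=\mathbb E_v\min_{k\preceq_v j}d(i,k),\qquad R_i=\mathbb E_v\max_{k\succeq_v i}d(i,k).$$

**Lemma 2.** *We have $\mathrm{SC}(j)-\mathrm{SC}(i)\le L_{ij}$ and $R_i\le2\,\mathrm{SC}(i)$.*

*Proof.* If $k\preceq_v j$, then $d(v,j)\le d(v,k)\le d(v,i)+d(i,k)$. If $k\succeq_v i$, then $d(i,k)\le d(v,i)+d(v,k)\le2d(v,i)$. Average over $v$. ∎

**Definition (Balancing mechanism).** Output a lottery $p$ that minimizes $\mu\ge0$ subject to
$$\sum_jL_{ij}p_j\le\mu R_i\qquad\text{for every }i\in C.\tag{1}$$

This is a linear program of polynomial size. By Lemma 2, its output has ratio at most $1+2\mu$.

**Theorem 3.** *On every ultrametric, (1) is feasible with $\mu=\lambda^*$. Hence the balancing mechanism has approximation ratio at most $1+2\lambda^*$.*

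We first split the constraints by scale. Fix a lottery $p$, and call $p(A)$ the *mass* of $A$. For a ranking $\succ$ and a candidate $i\in A$, let
$$f_\succ(i,A)=p(\{j:A\succ j\})-\lambda\cdot\mathbf 1[\text{some candidate outside }A\text{ is ranked above }i],$$
and let $f(i,A)=\mathbb E_vf_{\succ_v}(i,A)$.

The inequality $\min_{k\preceq j}d(i,k)>t$ holds exactly when $B(i,t)\succ j$. Likewise, $\max_{k\succeq i}d(i,k)>t$ holds exactly when a candidate outside $B(i,t)$ is above $i$. Therefore
$$\sum_jL_{ij}p_j-\lambda R_i=\int_0^\infty f(i,B(i,t))\,dt.\tag{2}$$

For weights $q\ge0$ and a family $\mathcal P$ of disjoint sets, write
$$F(q,\mathcal P)=\sum_{A\in\mathcal P}\sum_{i\in A}q_i\,f(i,A).$$

The proof follows these steps:

1. For one partition, give each block a weight equal to its mass, but discount the two heaviest blocks (Lemma 4).
2. Show that this makes $F\le0$, even if the weight inside these two blocks is spread unevenly (Lemma 5).
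3. Use this freedom to find one weight vector that works for all partitions into clusters (Lemma 6).
4. Conclude that every lottery satisfies the constraint of some candidate in its support, and apply the KKM lemma.

### 4.1 A Single Partition

Let $p_1\ge p_2\ge c\ge0$, with $p_2>0$ and $p_1+p_2+c\le1$. In this context, $p_1,p_2,c$ stand for the masses of the three heaviest blocks. Put $W=1-p_1-p_2$ and $P=\frac12(1-p_1^2-p_2^2-c^2)$. For discounts $\beta_1,\beta_2$, define
$$\begin{aligned}
T_1&=P-\beta_1(1-p_1)-\lambda(1-p_1-\beta_2),\\
T_2&=P-\beta_2(1-p_2)-\lambda(1-p_2-\beta_1),\\
T_3&=P-\beta_2p_1-\lambda(1-c-\beta_1-\beta_2).
\end{aligned}$$

**Lemma 4.** *There are functions $\beta_1,\beta_2$ of $(p_1,p_2,c)$ such that:*

- *(a) $0\le\beta_2/p_2\le\beta_1/p_1\le\frac12$;*
- *(b) for fixed $p_1$, the function $\beta_2$ is nondecreasing in $p_2$ and nonincreasing in $c$;*
- *(c) $T_1,T_2,T_3\le0$.*

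The proof is in Appendix A.2. We use these discounts throughout.

**Lemma 5.** *Let $\mathcal P$ be a partition of $C$ whose two heaviest blocks $A_1,A_2$ have masses $p_1\ge p_2>0$. Let $c$ be the largest mass of another block, or $0$ if there is none. Suppose that $q\ge0$ agrees with $p$ outside $A_1\cup A_2$, and that for $k=1,2$,*
$$q(A_k)=p(A_k)-\beta_k,\qquad \frac{q_i}{q(A_k)}\le\frac{2p_i}{p(A_k)}\quad\text{for all }i\in A_k.$$
*Then $F(q,\mathcal P)\le0$.*

*Proof.* We prove the inequality for each ranking separately. Write $Q_k=q(A_k)$ and $Z=q(C)$. Let $S$ be the longest prefix of the ranking that is contained in one block, and put
$$h(j)=\sum_{A\in\mathcal P}q(A)\,\mathbf 1[A\succ j].$$
The value of $F$ for this ranking is
$$\sum_jp_jh(j)-\lambda Z+\lambda q(S).\tag{3}$$

Split $p=r+b^1+b^2$, where $b^k$ is the highest-ranked portion of $p$ on $A_k$ that has mass $\beta_k$. One candidate's mass may be divided for this purpose. Then $r(A)=q(A)$ for every block $A$.

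For distinct blocks $A,A'$ and candidates $j\in A$, $j'\in A'$, we cannot have both $A\succ j'$ and $A'\succ j$. Hence
$$\sum_jr_jh(j)\le\sum_{\{A,A'\}}q(A)q(A')\le B:=\tfrac12\left(Z^2-Q_1^2-Q_2^2-c^2\right).$$

Draw $j_k$ from $b^k/\beta_k$. If $\beta_k=0$, let $j_k$ be the highest member of $A_k$. The remaining part of $\sum_jp_jh(j)$ is the expectation of $X=\beta_1h(j_1)+\beta_2h(j_2)$.

We always have $h(j_k)\le Z-Q_k$, and $h(j_k)=0$ if $j_k\in S$. At most one of $A_2\succ j_1$ and $A_1\succ j_2$ holds, and Lemma 4(a) gives $\beta_1Q_2\ge\beta_2Q_1$. So
$$X\le X_0:=\beta_1(Z-Q_1)+\beta_2(Z-Q_2)-\beta_2Q_1.$$
Substituting $Q_k=p_k-\beta_k$ and $Z=1-\beta_1-\beta_2$ gives
$$T_k=B+\beta_{3-k}(Z-Q_{3-k})-\lambda Z+\lambda Q_k\quad(k=1,2),\qquad T_3=B+X_0-\lambda Z+\lambda c.$$

If $S$ lies outside $A_1\cup A_2$, then $q(S)\le c$, and (3) is at most $T_3$.

Otherwise $S\subseteq A_k$ for some $k\in\{1,2\}$. Let $\theta=\Pr[j_k\in S]$. This equals $\min\{1,p(S)/\beta_k\}$, read as $1$ when $\beta_k=0$. Since $\beta_k\le p(A_k)/2$,
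$$q(S)\le Q_k\min\{1,\,2p(S)/p(A_k)\}\le\theta Q_k.$$
Conditioning on whether $j_k\in S$ shows that (3) is at most $\theta T_k+(1-\theta)(T_3-\lambda c)\le0$. ∎

### 4.2 All Scales at Once

Assume for now that every candidate has positive mass.

**Definition (Cohesive cluster).** A cluster $A$ is *cohesive at weight $s$*, where $0<s\le p(A)$, if there is a vector $q$ on $A$ with $0\le q\le p$ and $q(A)=s$ such that
$$F(q,\mathcal P)\le F(q,\{A\})\quad\text{for every partition }\mathcal P\text{ of }A\text{ into clusters}.$$
We call $q$ a *witness*. The cluster is *half cohesive* if this holds for $s=p(A)/2$, and *fully cohesive* if it holds for $s=p(A)$.

The displayed inequalities are preserved by scaling $q$, so cohesion at one weight implies cohesion at every smaller weight. Singletons are fully cohesive.

**Lemma 6.** *For every lottery $p$ there is a vector $q$ with $0\le q\le2p$ and $q(C)\ge\frac12$ such that $F(q,\mathcal P)\le0$ for every partition $\mathcal P$ of $C$ into clusters.*

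*Proof.* By continuity and compactness, it suffices to treat $p>0$. Note that $f(i,C)=0$ for all $i$. So if $C$ is half cohesive, its witness proves the lemma. Assume that it is not.

*Choosing the blocks.* Let $A_1$ be a heaviest half cohesive cluster, and let $p_1$ be its mass. For a cluster $A$ disjoint from $A_1$, let $c(A)$ be the largest mass of a fully cohesive cluster disjoint from $A_1\cup A$, or $0$ if there is none. Call $A$ *eligible* if $c(A)\le p(A)\le p_1$ and $A$ is cohesive at weight
$$p(A)-\beta_2\big(p_1,p(A),c(A)\big).$$
A heaviest fully cohesive cluster disjoint from $A_1$ is eligible, so eligible clusters exist. Let $A_2$ be a heaviest one, and put $p_2=p(A_2)$ and $c=c(A_2)$.

Let $\mathcal P^*$ consist of $A_1$, $A_2$, and the maximal fully cohesive clusters contained in $D=C\setminus(A_1\cup A_2)$. This is a partition of $C$.

*Choosing the weights.* Let $\beta_1,\beta_2$ be the discounts for $(p_1,p_2,c)$, and put $\rho=1-\beta_1/p_1\in[\frac12,1]$. Define $q$ as follows:

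- On $A_1$, take a witness at weight $p_1/2$ and multiply it by $2\rho$.
- On $A_2$, take a witness at weight $p_2-\beta_2$.
- On $D$, take $q=p$.

Then $q\le2\rho p$ everywhere, and $q\le p$ outside $A_1$. By Lemma 4(a), every block $A$ satisfies $q(A)\ge\rho\,p(A)$. Lemma 5 applies and gives $F(q,\mathcal P^*)\le0$.

*No other partition has a larger value.* We claim that if a cluster $K$ is a union of blocks of $\mathcal P^*$, then
$$F(q,\mathcal P)\le F(q,\mathcal P^*|_K)\quad\text{for every partition }\mathcal P\text{ of }K\text{ into clusters}.\tag{4}$$
Taking $K=C$ proves the lemma.

Suppose that $K$ is an inclusion-minimal counterexample. It is not a single block, because $q$ is a multiple of a witness on each block. Thus each maximal proper subcluster of $K$ is a union of blocks, and satisfies (4) by minimality.

Every partition $\mathcal P\ne\{K\}$ refines the partition into these subclusters, so it satisfies (4) too. The violating partition is therefore $\{K\}$. Consequently $F(q,\mathcal P)\le F(q,\{K\})$ for all $\mathcal P$. There are three cases.

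- **$K\subseteq D$.** Here $q=p$ on $K$, so $K$ is fully cohesive. This contradicts the maximality of the blocks in $D$.

- **$K$ contains $A_2$ but not $A_1$.** Here $q\le p$ on $K$, so $K$ is cohesive at weight $p(K)-\beta_2\ge p(K)/2$. The choice of $A_1$ gives $p(K)\le p_1$. Also $c(K)\le c\le p_2<p(K)$, so Lemma 4(b) gives $\beta_2(p_1,p(K),c(K))\ge\beta_2$. Thus $K$ is eligible and heavier than $A_2$, a contradiction.

- **$K$ contains $A_1$.** Let $\bar\rho=q(K)/p(K)\ge\rho$. On $K$, the vector $q/(2\bar\rho)$ is at most $p$ and has total weight $p(K)/2$. Thus $K$ is half cohesive and heavier than $A_1$, a contradiction. ∎

### 4.3 Proof of Theorem 3

We use the KKM lemma [10] in the following form. Let $(X_i)_{i\in C}$ be closed sets of lotteries. If every lottery $p$ belongs to $X_i$ for some $i$ with $p_i>0$, then the sets have a common point.

Let $X_i=\{p:\sum_jL_{ij}p_j\le\lambda R_i\}$. Given $p$, take $q$ from Lemma 6. By (2),
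$$\sum_iq_i\Big(\sum_jL_{ij}p_j-\lambda R_i\Big)=\int_0^\infty F(q,\mathcal P_t)\,dt\le0.$$
Since $q\ne0$, we have $p\in X_i$ for some $i$ with $q_i>0$. Since $q\le2p$, this candidate has $p_i>0$. The sets $X_i$ therefore have a common point, which satisfies (1) with $\mu=\lambda$. ∎

## 5 Additional Results for Randomized Mechanisms

### 5.1 Lower Bound

The next theorem is the construction of [5]. We include the proof to verify that it uses a single public ultrametric.

**Theorem 7.** *No randomized ranking mechanism has ratio below $1+2\lambda^*$ for all numbers of candidates, even if every two candidates are at distance $2$.*

*Proof.* Fix a rational admissible triple. Take candidates $1,2,3$ and a set $G$ of $k$ further candidates. The rankings are:

| Fraction of agents | Ranking |
|---|---|
| $a$ | $1$, then $3$ and $G$, then $2$ |
| $b$ | $2$, then $3$ and $G$, then $1$ |
| $1-a-b$ | $3\succ G\succ2\succ1$ |

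In the first two rows, candidate $3$ is either above all of $G$ or below all of it. We split these agents so that a total fraction $\varphi$ of all agents rank $3$ above $G$. All orders within $G$ are equally frequent.

Fix a candidate $i$. Place the agents who rank $i$ first at $i$. Place each other agent at distance $1$ from every $j\succeq i$ and at distance $3$ from every $j\prec i$. These distances respect the rankings and all triangle inequalities involving two candidates. Shortest paths through candidates complete them to a metric.

In this metric, $\mathrm{SC}(i)=\Pr_v[i\text{ is not first}]$ and $\mathrm{SC}(j)-\mathrm{SC}(i)=2\Pr_v[i\succ_vj]$. Ratio $1+2\mu$ therefore requires
$$\sum_jp_j\Pr_v[i\succ_vj]\le\mu\Pr_v[i\text{ is not first}]\quad\text{for every }i.$$

Average the inequalities for $i\in G$, and let $\hat p=(p(\{1\}),p(\{2\}),p(\{3\}),p(G))$. We obtain $M\hat p\le\mu(\mathbf 1-\pi)$, except that the last diagonal entry of $M$ is reduced by $1/(2k)$. Multiplying by $y$ gives $1-y_4/(2k)\le\mu\Phi$. Let $k\to\infty$ and take the supremum over triples. ∎

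### 5.2 Approximate Hierarchies

**Corollary 8.** *Suppose that the mechanism knows an ultrametric $u$ with $u\le d\le\gamma u$ on $C$. Then it can achieve ratio $1+2\gamma\lambda^*$, even without knowing $d$.*

*Proof.* Run the balancing mechanism on $u$. Replacing $u$ by $d$ multiplies each $L_{ij}$ by at most $\gamma$ and does not decrease any $R_i$. Apply Theorem 3 and Lemma 2. ∎

## 6 Open Problems

The main question is whether $1+2\lambda^*$ can be achieved for every public candidate metric. Identity (2) and the KKM step hold in any metric. What is missing is a replacement for Lemmas 5 and 6 when balls of equal radius overlap.

Hidden candidate distances pose a further difficulty, because different possible optima then need not share a common system of scales. The conjecture of [5] remains open in that setting.

## A Appendix

### A.1 Missing Proofs from Section 3

*Proof of Lemma 1.* We have $\kappa\ge\frac12\ge b$ and $K\ge\frac14\ge b(1-b)$, so $y\ge0$. Also $y_3+y_4=b/K>0$. Direct multiplication gives $y^\top M=\mathbf 1^\top$.

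At $(a,b,\varphi)=(0.43,\,0.388,\,0.397)$ we have $\Phi=1.7975\ldots<1.798$, so $\lambda^*>0.556$.

For the upper estimate, let $Y=\sum_ky_k$ and $s=y_1^2+y_2^2+y_3^2$. Then
$$2Y=y^\top(M+M^\top)y=Y^2-s,$$
so $Y=1+\sqrt{1+s}$. The entries of $\pi$ are at most $\frac12$ and sum to $1$, which gives $y\cdot\pi\le\sqrt{s/2}$. Hence
$$\Phi\ge1+\sqrt{1+s}-\sqrt{s/2}\ge1+1/\sqrt2>5/3.\qquad∎$$

### A.2 Missing Proofs from Section 4

*Proof of Lemma 4.* Subtraction gives
$$\begin{aligned}
T_3-T_2&=\beta_2(W+\lambda)-\lambda(p_2-c),\\
T_1-T_2&=\beta_2(1+\lambda-p_2)-\beta_1(1+\lambda-p_1)+\lambda(p_1-p_2).
\end{aligned}$$
Let $\ell$ be the line $T_1=T_2$ in the $(\beta_1,\beta_2)$ plane. It has positive slope. Define
$$\beta^\circ=\frac{\lambda(p_2-c)}{W+\lambda},\qquad\beta^\bullet=\frac{\lambda p_2+\frac12p_1(1-\lambda-p_1)}{1+\lambda-p_2}.$$
Then $T_3=T_2$ when $\beta_2=\beta^\circ$, and the point $(p_1/2,\beta^\bullet)$ lies on $\ell$.

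If $\beta^\bullet<0$, choose $(\beta_1,\beta_2)=(p_1/2,0)$. Otherwise choose $\beta_2=\min\{\beta^\circ,\beta^\bullet\}$, and choose $\beta_1$ so that the pair lies on $\ell$.

**Properties (a) and (b).** In both cases $\beta_2=\min\{\beta^\circ,\max\{0,\beta^\bullet\}\}$, which implies (b). Also $\beta_2\ge0$ and $\beta_1\le p_1/2$.

If $\beta^\bullet<0$, then (a) is clear. Otherwise, let $x=\beta_2/p_2\le\lambda/(W+\lambda)$. The equation of $\ell$ gives
$$(\beta_1-xp_1)(1+\lambda-p_1)=(p_1-p_2)\big(\lambda-x(W+\lambda)\big)\ge0,$$
which proves (a).

**Property (c).** Since $\beta_2\le\beta^\circ$, we have $T_3\le T_2$. Also $T_2\le T_1$, with equality on $\ell$. It remains to show that $T_1\le0$.

If $\beta^\bullet<0$, then $T_1\le(1-p_1)(\frac12-\lambda)\le0$. So assume that the pair lies on $\ell$. Along $\ell$, the derivative of $T_1$ with respect to $\beta_1$ is
$$\frac{\lambda^2-(1-p_1)(1-p_2)}{1+\lambda-p_2}.$$

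**Case 1: $\beta_1=p_1/2$, or $(1-p_1)(1-p_2)\le\lambda^2$.** Here $T_1$ is at most its value at $(p_1/2,\beta^\bullet)$. Dropping the term $-c^2/2$ gives $2(1+\lambda-p_2)T_1\le-H$, where
$$H=(1+\lambda-p_2)\big(p_2^2+(2\lambda-1)(1-p_1)\big)-2\lambda^2p_2-\lambda p_1(1-\lambda-p_1).$$
Using $1-p_1\ge p_2$, for $\frac12\le\lambda\le1$ we get
$$\frac{\partial H}{\partial\lambda}=p_1^2+p_2^2+2\lambda-1+2(1+\lambda-p_2)(1-p_1)-4\lambda p_2\ \ge\ p_1^2-p_2^2+2\lambda-1+2(1-\lambda)p_2\ \ge\ 0.$$
It therefore suffices to check $H\ge0$ at $\lambda=0.556$. Writing $x=p_2\in[0,\frac12]$, at this value we have
$$H=0.556p_1^2-(0.421136-0.112x)p_1-x^3+1.556x^2-0.730272x+0.174272.$$
Minimizing the quadratic over all real $p_1$ yields
$$\begin{aligned}
H&\ge-x^3+1.55x^2-0.688x+0.0945\\
&\ge(x-0.3225)^2(0.905-x)+0.00037-0.00027x>0.
\end{aligned}$$

**Case 2: $\beta_1<p_1/2$ and $(1-p_1)(1-p_2)>\lambda^2$.** Now $\beta_2=\beta^\circ$, so $T_1=T_2=T_3$. Define
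$$w_1=\frac{\lambda}{1+\lambda-p_1},\qquad w_2=\frac{\lambda-(1-w_1)p_1}{W+\lambda},\qquad w_3=\frac{(1-p_1)(1-p_2)-\lambda^2}{(1+\lambda-p_1)(W+\lambda)}.$$
These numbers sum to $1$. They are positive, since $(1-w_1)p_1\le1/(4\lambda)<\lambda$. They satisfy
$$w_1(1-p_1)=\lambda(1-w_1),\qquad w_2(1-p_2)+w_3p_1=\lambda(1-w_2).\tag{5}$$
In particular, $w_2\le\bar w:=\lambda/(1+\lambda-p_2)\le w_1$. By (5), the discounts cancel in $\sum_kw_kT_k$, and so
$$T_1=\tfrac12-\lambda+\Big(\lambda w_1p_1-\frac{p_1^2}2\Big)+\Big(\lambda w_2p_2-\frac{p_2^2}2\Big)+\Big(\lambda w_3c-\frac{c^2}2\Big).\tag{6}$$

**Case 2a: $p_1\le1-\lambda$.** Here $w_1,w_2\le\frac12$. The right side of (6) is maximized over real $c$ at $c^*=\lambda w_3$. Call the maximum $T^*$.

We first show that
$$2w_3(W+\lambda)\le W.\tag{7}$$
With $x=1-p_1$ and $z=1-p_2\in[x,1]$, this says that
$$(x+z-1)(x+\lambda)-2(xz-\lambda^2)\ge0.$$
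The left side is affine in $z$. At $z=x$ it equals $(2\lambda-1)(x+\lambda)$. At $z=1$ it equals $x^2-(2-\lambda)x+2\lambda^2$, whose discriminant is negative. This proves (7).

By (7), $W>0$, and $\varphi=(W-c^*)/(2W)$ lies in $[w_3,\frac12]$. Thus $(w_1,w_2,\varphi)$ is admissible. Use its matrix $M$ and its vectors $\pi$ and $y$, and set
$$\hat p=(p_1,\;p_2,\;c^*,\;W-c^*),\qquad e=M\hat p-\lambda(\mathbf 1-\pi).$$
Equations (5) give $e_1=e_2=0$. The choice of $\varphi$ gives $e_3-e_4=\varphi W-(W-c^*)/2=0$. Consequently
$$T^*=\hat p\cdot e=We_3,\qquad(y_3+y_4)e_3=y\cdot e=1-\lambda\Phi(w_1,w_2,\varphi)\le0.$$
The last inequality is the definition of $\lambda^*$. Hence $T_1\le T^*\le0$.

**Case 2b: $p_1>1-\lambda$.** The assumption of Case 2 gives $p_1<1-\lambda^2$ and $p_2<1-\lambda$. Let $\varepsilon=\lambda-\frac12$. We use the identity
$$g(x):=\frac{\lambda^2x}{1+\lambda-x}-\frac{x^2}2=(1-\lambda)\varepsilon+(1-\lambda-x)\left(\frac{x(1-x)}{2(1+\lambda-x)}-\varepsilon\right).$$

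The concave function $x(1-x)-2\varepsilon(1+\lambda-x)$ is nonnegative at $x=1-\lambda$ and at $x=1-\lambda^2$, because $\lambda\le0.6$. So the first bracket of (6), which equals $g(p_1)$, is at most $(1-\lambda)\varepsilon$.

Since $w_2\le\bar w$, $w_2+w_3\le\frac12$ and $c\le p_2$, we have
$$w_2p_2+w_3c\le\bar wp_2+(\tfrac12-\bar w)c.$$
Put $z=1-\lambda-p_2>0$. Then $0\le\frac12-\bar w\le z/(4\lambda)$. Maximizing over $c$ shows that the last two brackets of (6) total at most $g(p_2)+z^2/32$. Therefore
$$T_1\le-2\varepsilon^2+z\left(\frac{\frac14-(\varepsilon+z)^2}{2(2\lambda+z)}-\varepsilon\right)+\frac{z^2}{32}.$$

As $\varepsilon\ge0.056$, the fraction is at most
$$\frac{0.246864-0.112z-z^2}{2.224+2z}\le0.116-0.22z.$$
The last inequality holds because $0.56z^2-0.14528z+0.01112$ has negative discriminant. Finally,
$$T_1\le-0.006272+0.06z-0.18z^2\le-0.006272+0.005<0.\qquad∎$$
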